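\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\Ri}{\mathcal R}
\newcommand{\Or}{\mathcal O}
\newcommand{\inv}{^{-1}}
\newcommand{\x}{\times}
\newcommand{\eps}{\varepsilon}
\newcommand{\PE}{\mathbb P(\operatorname{End}V_\lambda)}

\begin{document}
\title[Sign-regular cells]
{Closure relations and regularity for sign-regular cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The elements of a split real adjoint group which map the totally
nonnegative flag variety into itself form a semigroup. For $PGL_n$ these
are the invertible sign-regular, or variation diminishing, matrices. We
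decompose the closure of this semigroup in the wonderful compactification
into cells, determine the closure relations, and prove that the result is
a regular CW complex homeomorphic to a closed ball. We also prove
regularity for the closure in any irreducible projective representation.
In particular the sign-regular matrices of all ranks and all signatures,
taken up to scalars, form a regular CW complex.
\end{abstract}
\maketitle

\section{Introduction}
A real matrix is called sign-regular if, for each $k$, no two of its
$k\x k$ minors have opposite signs. The sign may depend on $k$, and the
sequence of signs is the signature. Schoenberg \cite{Sch} showed that an
invertible matrix is sign-regular exactly when it never increases the
number of sign changes of a vector, and Gantmacher and Krein \cite{GK}
developed the theory for all signatures. The totally nonnegative matrices
are those of signature $(+,\dots,+)$.

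For this one signature the geometry is now well understood. Lusztig
\cite{Lus} defined totally nonnegative parts $G_{\ge0}$ and $\B_{\ge0}$ of
a split reductive group $G$ and of its flag variety $\B$. Rietsch
decomposed $\B_{\ge0}$ and $(G/P)_{\ge0}$ into cells and found the closure
relations \cite{Rie1,Rie2}. Williams \cite{Wil} conjectured that these
decompositions are regular CW complexes. After Hersh's work on the
unipotent case \cite{Her}, this was proved by Galashin, Karp and Lam
\cite{GKL2}, and extended to Kac--Moody groups by Bao and He \cite{BH}.
The closure of $G_{\ge0}$ in the wonderful compactification was decomposed
into cells by He \cite{He}, and He and Xie \cite{HX} have recently proved
that it is regular as well. For other signatures the closest work we know
is \cite{CKST}, which gives generators and cells for the invertible
matrices whose proper minors are nonnegative.

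In this paper we prove the closure relations and the regularity theorem
for all signatures and in all Lie types. Let $G$ be adjoint and put
$$\Gamma=\{g\in G\mid g\cdot\B_{\ge0}\subseteq\B_{\ge0}\}.$$
This semigroup has $2^{\operatorname{rank}G}$ connected components, one of
which is $G_{\ge0}$. Let $S$ be its closure in the wonderful
compactification $X$. Each point of $S$ has a sign vector, and it lies in
one orbit of each of the four groups $B^\pm\x B^\pm$. Our cells are
obtained by fixing these data. We show that the closure of a cell consists
of the points of $S$ at which the sign vector and the four orbits
degenerate (Theorem~\ref{t:closure}). We then show that every closed cell
is a ball, so that $S$ is a regular CW complex (Theorem~\ref{t:regular}).
Finally we prove regularity for the closure of $\Gamma$ in $\PE$, for any
dominant weight $\lambda$ (Theorem~\ref{t:lambda}). The standard
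representation of $PGL_n$ gives the result for sign-regular matrices,
singular and rectangular ones included (Corollary~\ref{c:matrices}).

For $PGL_2$ the space $S$ is the tetrahedron of nonnegative $2\x2$
matrices, cut in two by the surface $\det=0$. For $3\x3$ matrices of
signature $(+,+,-)$ the walls are given by the determinant, the two
off-diagonal corner entries and the two contiguous principal $2\x2$
minors. All four groups $B^\pm\x B^\pm$ are needed to describe them.

This is the source of the main difficulty. The proofs in
\cite{GKL2,BH} rest on a local product structure coming from \emph{two}
opposite Bruhat decompositions, and on shellability of the face poset. We
have neither, and argue instead by descending induction. Left or right
multiplication by a Chevalley generator either preserves a cell or sweeps
it out onto a cell of one higher dimension. For flag varieties this is the
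idea behind \cite[Lemma~4.3]{Rie2}. We show that the set of points at
which a closed cell misbehaves must be tangent to all of these flows, see
Proposition~\ref{p:good}. Such a set contains generic points of a
$G\x G$-orbit, and there the structure can be checked directly. As in
\cite{GKL2}, the last step uses the Poincar\'e conjecture. Our balls are
topological balls, and we make no claim about PL structures.

The closed orbit in $\PE$ is $G/P\x G/P$, and the closure of $G_{\ge0}$ is
one closed cell of $S$. So the regularity theorems of \cite{G KL2} for
$G/P$ and of \cite{HX} are special cases. They are not used in the proofs.

\section{Preliminaries}

\subsection{}
Let $G$ be a semisimple group of adjoint type, split over $\R$. Varieties
are identified with their real points and carry the real topology. Fix a
split torus $T$, opposite Borel subgroups $B^\pm=TU^\pm$, simple roots
$\alpha_i$ for $i\in I$, and Chevalley generators $x_i(t)=\exp(te_i)$ and
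$y_i(t)=\exp(tf_i)$. The representatives $\dot w$ of elements of the Weyl
group $W$ are defined by reduced words from
$\dot s_i=x_i(-1)y_i(1)x_i(-1)$. Let $g\mapsto g^\top$ be the
anti-automorphism fixing $T$ and exchanging $x_i(t)$ with $y_i(t)$. Then
$\dot w^\top=\dot w\inv$.

For $t\in(\R^*)^I$ define $z(t)\in T$ by $\alpha_i(z(t))=t_i\inv$. Let
$w_0$ be the longest element and $s_{i^*}=w_0s_iw_0$. The element
$n=\dot w_0\,z(-1,\dots,-1)$ satisfies $n=n\inv=n^\top$, and conjugation
by $n$ exchanges $y_i(t)$ with $x_{i^*}(t)$.

For $J\subseteq I$ we have the parabolic subgroup
$P_J=L_JU_J\supseteq B^+$, the opposite unipotent radical $U_J^-$, and the
adjoint quotient $\bar L_J$ of $L_J$. The longest element of $W_J$ is
$w_J$, and $W^J$ is the set of minimal representatives of $W/W_J$. It
carries the involution $w\mapsto\bar w=w_0ww_J$. We write $g\cdot B$ for
$gBg\inv$, and $\B^J=P_J\cdot B^+\subseteq\B$ is the flag variety of
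$\bar L_J$.

\subsection{}\label{s:wonderful}
For the following facts see \cite[Chapter~6]{BK} and \cite{Spr}. Let
$V_\lambda$ be the irreducible projective representation with highest
weight $\lambda$. The wonderful compactification $X$ is the closure of $G$
in $\PE$ for any regular $\lambda$. It is smooth, and it maps to $\PE$ for
every dominant $\lambda$. Left and right multiplication and the map
$x\mapsto x^\top$ extend to $X$.

Let $\Delta_i(x)$ be the highest diagonal matrix entry of $x$ in the
$i$th fundamental representation. It is defined up to a scalar. Let
$\Omega$ be the open set on which no $\Delta_i$ vanishes. The map $z$
extends to $\R^I$ and gives an isomorphism
$$U^-\x\R^I\x U^+\to\Omega,\qquad(p,t,q)\mapsto p\,z(t)\,q.$$
We write $t(x)$ for the middle coordinate of $x\in\Omega$.

Let $z_J=z(t)$ where $t$ is the indicator function of $J$. It commutes
with $L_J$, and $U_Jz_J=z_J=z_JU_J^-$. The $G\x G$-orbits are the sets
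$X_J=Gz_JG$, and $X_J\cap\Omega=B^-z_JB^+$. The map
$hz_Jh'^\top\mapsto(h\cdot P_J,h'\cdot P_J)$ is a fibration with fibre
$L_Jz_J\cong\bar L_J$, and it extends to the closure of $X_J$.

The $B^-\x B^+$-orbits in $X_J$ are the distinct sets
$$\Or_J(u,a,u')=B^-\dot u\dot a\,z_J\,(\dot u')\inv B^+,\qquad
u,u'\in W^J,\ a\in W_J,$$
and $hz_J(\dot u')\inv$ lies in $\Or_J(u,a,u')$ if
$h\in B^-\dot u\dot aB^+$. We write $\Or'\le\Or$ if $\Or'$ lies in the
Zariski closure of $\Or$. This order is described in terms of the Weyl
group in \cite[\S2]{Spr}.

The $T\x T$-fixed points of $X$ are the $W\x W$-translates of
$z_\emptyset$. The tangent weights there are pairwise non-proportional, as
one sees in $\Omega$. So a subtorus of codimension at most one has a fixed
locus of dimension at most one.

\subsection{}\label{s:local}
We use the triangulation and triviality theorems for semi-algebraic sets
\cite[Chapter~9]{BCR}. If $A$ is a semi-algebraic subset of a manifold and
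$z$ is a point, let $A_z$ be the homotopy type of the intersection of $A$
with a small ball around $z$. It is empty if and only if
$z\notin\overline A$. We call $z\in\overline A$ a \emph{bad point} of $A$
if $A_z$ is not contractible. The bad points form a semi-algebraic set.

One may use thin boxes in place of balls. Take semi-algebraic coordinates
$(p,s)\in\R^{N-1}\x\R$ centred at $z$. Then
\begin{equation}\label{e:box}
A_z\simeq A\cap\{|p|<\delta,\ -r_1<s<r_2\}
\end{equation}
for all sufficiently small $r_1,r_2>0$ and then all sufficiently small
$\delta>0$. This follows from Hardt triviality of the function $s$,
compatibly with $A$ and the axis $p=0$, on either side of $s=0$.

\subsection{}\label{s:top}
We need three theorems from manifold topology.
\begin{enumerate}
\item A closed topological manifold which is a homotopy sphere is a
sphere. Hence a compact contractible manifold bounded by a homotopy sphere
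is a ball. See \cite{New,FQ,MT}.
\item A polyhedral homology manifold of dimension at least three, in which
every point has a simply connected link, is a topological manifold
(Cannon, Edwards, Freedman; see \cite[\S10.4]{Dav}).
\item Let $N\ge5$. An $(N-1)$-sphere in $S^N$ is flat if, at each of its
points, small loops in the complement bound small discs in the complement
(\v Cernavski\u\i, Daverman; see \cite[\S7.6]{DV}).
\end{enumerate}

\section{Total positivity for $G$ and $\B$}

\subsection{}\label{s:MR}
Put $\Ri_{v,w}=B^-\dot v\cdot B^+\cap B^+\dot w\cdot B^+$ for $v\le w$,
and $\Ri^{>0}_{v,w}=\Ri_{v,w}\cap\B_{\ge0}$. This is a connected component
of $\Ri_{v,w}$ \cite{Rie1}. The top cell $\B_{>0}=\Ri^{>0}_{1,w_0}$ equals
$U^-_{>0}\cdot B^+$ and also $U^+_{>0}\cdot B^-$ \cite[\S8]{Lus}. In
particular $n$ preserves $\B_{\ge0}$.

We recall the parametrization of \cite[Theorem~11.3]{MR}. Choose a reduced
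word for $w$ and read it from right to left. Starting with the element
$v$, mark a letter whenever it is a right descent of the current element,
and in that case multiply the current element by it. Replace each marked
letter $s_i$ by $\dot s_i$ and each unmarked one by $y_i(t)$ with $t>0$.
The products form a set
$$G_{v,w}\cong\R_{>0}^{\ell(w)-\ell(v)},\qquad
G_{v,w}\subseteq U^-\dot v\cap B^+\dot wB^+,$$
and $g\mapsto g\cdot B^+$ is a homeomorphism from $G_{v,w}$ onto
$\Ri^{>0}_{v,w}$. We suppress the word from the notation, and are free to
choose it.

\subsection{}\label{s:left}
Suppose $s_iw>w$. The parametrization shows that
$$\R_{>0}\x\Ri^{>0}_{v,w}\to\Ri^{>0}_{v,s_iw},\qquad
(t,B)\mapsto y_i(t)\cdot B$$
is a homeomorphism, as in \cite[Lemma~4.3]{Rie2}.

Now suppose $s_iw<w$ and $B\in\Ri^{>0}_{v,w}$. If $v\le s_iw$, there is
therefore a number $\theta(B)>0$, continuous in $B$, such that
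$y_i(-t)\cdot B$ lies in $\Ri^{>0}_{v,w}$ for all $t<\theta(B)$ and in
$\Ri^{>0}_{v,s_iw}$ for $t=\theta(B)$. We say that $B$ \emph{drops} at
time $\theta(B)$. If $v\not\le s_iw$, the whole orbit $y_i(\R)\cdot B$
stays in $\Ri_{v,w}$, hence in $\Ri^{>0}_{v,w}$, and we put
$\theta(B)=\infty$.

\subsection{}\label{s:flow}
Let $a_s=\exp\big(s\sum_i(e_i+f_i)\big)$. Then $a_s^\top=a_s$, and for
$s>0$ we have $a_s\in G_{>0}$ and $a_s\cdot\B_{\ge0}\subseteq\B_{>0}$.
Moreover $a_s=k\exp(sH)k^\top$, where $k^\top=k\inv$, the element $H$ is
strictly dominant, and $k\cdot B^+\in\B_{>0}$. See \cite[\S\S5,~8]{Lus}
and \cite{GKL1}.

Call two flags $h\cdot B^+$ and $h'\cdot B^+$ \emph{transverse} if
$h^\top h'\in B^-B^+$. This relation is symmetric, and $\Ri_{1,w_0}$ is
the set of flags transverse to both $B^+$ and $B^-$. The next lemma is a
familiar duality, compare \cite{BaK}.

\begin{lem}\label{l:dual}
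A flag lies in $\B_{>0}$ if and only if it is transverse to all of
$\B_{\ge0}$. It lies in $\B_{\ge0}$ if and only if it is transverse to all
of $\B_{>0}$.
\end{lem}

\begin{proof}
The conditions are necessary because $\B_{>0}=G_{>0}\cdot B^+$ and
$G_{>0}\cdot\B_{\ge0}\subseteq\B_{>0}$. Let $B$ be transverse to
$\B_{\ge0}$. Then so is $a_s\cdot B$ for $s\ge0$. This path lies in
$\Ri_{1,w_0}$, and it converges to $k\cdot B^+$ since $B$ is transverse to
that flag. Hence $B\in\B_{>0}$. If $B$ is only transverse to $\B_{>0}$,
apply this to $a_s\cdot B$ and let $s\to0$.
\end{proof}

\subsection{}
For $h\in G$ put
$\mathcal D_h=\{B\in\B^J\mid h\cdot B\in\B_{\ge0}\}$. We call the
parabolic subgroup $h\cdot P_J$ \emph{thick} if $\mathcal D_h$ has
nonempty interior in $\B^J$.

\begin{lem}\label{l:thick}
The thick subgroups are those of the form $g\cdot P_J$ with $g\in G_{u,w}$
and $u\le w$ in $W^J$. The element $g$ is unique, and
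$\mathcal D_g=\B^J_{\ge0}$. For $c\le d$ in $W_J$ we have
$g\cdot\Ri_{c,d}\subseteq\Ri_{uc,wd}$.
\end{lem}

\begin{proof}
The marking rule gives $G_{uc,wd}=G_{u,w}G_{c,d}$ for concatenated words.
The last assertion holds because $g\in U^-\dot u\cap B^+\dot wB^+$. It
shows that $g\cdot B^+$ is the only flag in $g\cdot\B^J$ which lies in
$B^+\dot w\cdot B^+$. So $g$ is determined by $g\cdot P_J$, continuously
for fixed $u$ and $w$. Together these facts give
$\mathcal D_g=\B^J_{\ge0}$.

Conversely, a generic flag in $h\cdot\B^J$ lies in $\Ri_{u,ww_J}$ for some
$u\le w$ in $W^J$. If $h\cdot P_J$ is thick, one such flag is nonnegative.
It then lies in $G_{u,w}G_{1,w_J}\cdot B^+$.
\end{proof}

\subsection{}\label{s:frames}
The set $\B_{\ge0}$ is connected and lies in $kU^-\cdot B^+$. So its
preimage in $G$ is homeomorphic to $\B_{\ge0}\x B^+$. Let $\F$ be the
component of this preimage containing $1$. The components are then the
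sets $\F z(\eps)$ with $\eps\in\{\pm1\}^I$. We may assume that $k\in\F$.

All the sets $G_{v,w}$ lie in $\F$. Indeed, letting the parameters tend to
zero joins an element of $G_{v,w}$ to $\dot v$. If $vs_i>v$, a quarter
turn in the $i$th copy of $SO_2$ joins $\dot v$ to $\dot v\dot s_i$ over
the nonnegative flags $\dot v\,y_i(t)\cdot B^+$, $t\in[0,\infty]$.

For $h\in\F$ we orient the line $h\cdot\B^{\{i\}}$ at the point
$h\cdot B^+$ by $t\mapsto h\,y_i(t)\cdot B^+$. If this line contains an
arc of $\B_{\ge0}$, then by Lemma~\ref{l:thick} its nonnegative part is an
interval running from $g\cdot B^+$ to $g\dot s_i\cdot B^+$. A flag of
$\Ri_{a,w_0b}$ in this interval is the final point if and only if
$as_i<a$. It is the initial point if and only if $bs_i<b$.

\section{The cells of $S$}\label{s:cells}

Recall that $S$ is the closure of $\Gamma$ in $X$. It is stable under left
and right multiplication by $\Gamma$, and $\Gamma$ contains $G_{\ge0}$ and
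$n$. Put
$$S^\circ=\{x\in X\mid h^\top xh'\in\Omega\text{ for all }h,h'\in\F\}.$$
This set is open in $X$, because $\B_{\ge0}$ is compact.

\begin{lem}\label{l:S}
A point $x$ lies in $S$ if and only if $h^\top xh'\in\Omega$ whenever
$h\cdot B^+$ and $h'\cdot B^+$ lie in $\B_{>0}$. Consequently
$S\cap G=\Gamma$, $S^\top=S$, and $a_sSa_s\subseteq S^\circ\subseteq S$
for $s>0$.
\end{lem}

\begin{proof}
Let $S'$ be the set defined by the condition. By Lemma~\ref{l:dual} we
have $S'\cap G=\Gamma$. Also $a_sS'a_s\subseteq S^\circ\subseteq S'$.
Since $G$ is dense in $X$, it follows that $\Gamma$ is dense in $S'$. It
remains to see that $S'$ is closed.

Let $x$ be a limit of points of $S'$. The function
$f(h,h')=\Delta_i(h^\top xh')$ does not change sign on
$U^-_{>0}\x U^-_{>0}$. It is affine along each curve $t\mapsto hy_j(t)$,
and likewise in $h'$. So its zero set in $U^-_{>0}\x U^-_{>0}$ is locally
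invariant under flows which generate $U^-\x U^-$, and is therefore open.
But $f$ is a nonzero polynomial. Hence it has no zero there.
\end{proof}

For $x\in S$ define the \emph{sign} $\eps(x)\in\{+,0,-\}^I$ to be the sign
vector of $t(h^\top xh')$, for any $h,h'\in\F$ with $h^\top xh'\in\Omega$.
It does not depend on the choice, since the pairs lying over
$\B_{>0}\x\B_{>0}$ form a connected dense subset of $\F\x\F$. If
$x\in X_J$, the support of $\eps(x)$ is $J$. Let $S^\eps$ be the set of
points of sign $\eps$. We write $\eps'\le\eps$ if $\eps'$ is obtained from
$\eps$ by replacing some entries by $0$.

\begin{lem}\label{l:ball}
The space $S$ is homeomorphic to a closed ball. Any semi-algebraic set $A$
with $S^\circ\cap S^\eps\subseteq A\subseteq S^\eps$ is nonempty and
contractible. In particular the sets $S^\eps$ with support $J$ are the
connected components of $S\cap X_J$.
\end{lem}

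\begin{proof}
We use a contractive flow, as in \cite{GKL1}. The chart $k\Omega k^\top$
contains $S$. In exponential coordinates on $U^\pm$ it is a vector space,
on which $x\mapsto a_sxa_s$ is a diagonal linear contraction. A small ball
around the origin lies in $S^\circ$. By Lemma~\ref{l:S} each nonconstant
trajectory crosses the frontier of $S$ exactly once. So the frontier is a
sphere and $S$ is the cone over it. The flow preserves $A$ and moves any
compact subset of $A$ into the small ball, where $S^\eps$ is convex.
\end{proof}

\subsection{}
Let $h\in G$, and let $F=f\cdot B^+$ be a flag. If
$h^\top f\in U_J^-mU_J$ with $m\in L_J$, put $F_h=m\cdot B^+\in\B^J$.
Otherwise $F_h$ is undefined. The map $F\mapsto F_h$ is open. The
following statements are immediate from the definitions.
\begin{itemize}
\item For $B\in\B^J$, the flag $h\cdot B$ is transverse to $F$ if and only
if $F_h$ is defined and transverse to $B$.
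\item For $F'=f'\cdot B^+$, we have $f^\top hz_Jh'^\top f'\in\Omega$ if
and only if $F_h$ and $F'_{h'}$ are defined and transverse.
\end{itemize}
Let $\Gamma_J\subseteq\bar L_J$ be the analogue of $\Gamma$ for the group
$\bar L_J$. For the positive signature, the following normal form is
closely related to the one in \cite{He}.

\begin{lem}\label{l:normal}
The points of $S\cap X_J$ are exactly the points
\begin{equation}\label{e:normal}
x=g\,m\,z_J\,g'^\top,\qquad g\in G_{u,w},\quad m\in\Gamma_J,\quad
g'\in G_{u',w'},
\end{equation}
with $u\le w$ and $u'\le w'$ in $W^J$. The expression is unique, and
$\eps(x)=\eps(m)$ on $J$. For $g'$ as above and $h\in G$, the point
$hz_Jg'^\top$ lies in $S$ if and only if
$h\cdot\B^J_{\ge0}\subseteq\B_{\ge0}$.
\end{lem}

\begin{proof}
Let $x=hz_Jh'^\top$. By Lemmas~\ref{l:dual} and~\ref{l:S}, we have
$x\in S$ if and only if $F_h$ is defined and lies in $\mathcal D_{h'}$ for
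all $F\in\B_{>0}$. This forces $h'\cdot P_J$ to be thick, so we may take
$h'=g'$. Then $\mathcal D_{h'}=\B^J_{\ge0}$. By Lemma~\ref{l:dual}, for
$\bar L_J$ and for $G$, the condition now says that
$h\cdot\B^J_{>0}\subseteq\B_{\ge0}$. Another application of
Lemma~\ref{l:thick} gives \eqref{e:normal} and its uniqueness.

To find the sign, let the parameters of $g$ and $g'$ tend to zero. This is
a path in $S\cap X_J$ ending at $\dot u\,m\,z_J(\dot u')\inv$. Testing the
latter with $\dot uy$ and $\dot u'y$, for $y\in G_{1,w_J}$, gives
$y^\top my\,z_J$.
\end{proof}

To the point \eqref{e:normal} we attach the two nonnegative flags
$$C(x)=gm\cdot B^+,\qquad D(x)=gm\dot w_J\cdot B^+.$$
They are equivariant under left multiplication. The next lemma says that
$x$ can only leave $S$ when one of them leaves $\B_{\ge0}$.

\begin{lem}\label{l:path}
Let $h(t)$ be a path in $G$ along which $h(t)\cdot B^+$ and
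$h(t)\dot w_J\cdot B^+$ are nonnegative. If
$h(t)\cdot\B^J_{\ge0}\subseteq\B_{\ge0}$ for one value of $t$, then this
holds for all $t$.
\end{lem}

\begin{proof}
Fix $F\in\B_{>0}$. Then $F_{h(t)}$ is a path in $\Ri_{1,w_J}$. By
Lemma~\ref{l:dual} it meets the component $\B^J_{>0}$, so it stays there.
Hence $h(t)\cdot\B^J_{\ge0}$ is transverse to $F$ for all $t$. Now use
Lemma~\ref{l:dual} again.
\end{proof}

For a sign vector $\eps$, let $W_+$ and $W_-$ be generated by the $s_i$
with $\eps_i=+$ and $\eps_i=-$, respectively.

\begin{lem}\label{l:types}
Let $\eps\in\{\pm\}^I$. There is an $m\in\Gamma$ of sign $\eps$ with
$C(m)\in\Ri_{a,w_0b}$ and $D(m)\in\Ri_{c,w_0d}$ if and only if
$a,d\in W_-$ and $b,c\in W_+$.
\end{lem}

\begin{proof}
We have $m\F\subseteq\F z(\eps)$, because $\F$ is connected and
$a_1\F\subseteq U^-_{>0}T_{>0}U^+$. So $m$ multiplies the $i$th
orientation of Section~\ref{s:frames} by $\eps_i$. For $t\ge0$ the element
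$my_i(t)$ lies in $\Gamma$ and has the same flag $D$, while $C$ moves
along its $i$-line in the direction $\eps_i$. Similarly $mx_{i^*}(t)$ has
the same $C$, while $D$ moves along its $i$-line in the direction
$-\eps_i$.

Suppose $as_i<a$. Then $C$ is the final point of its interval, so
$\eps_i=-$. Passing to $my_i(1)$ replaces $a$ by $as_i$. By induction
$a\in W_-$, and the same argument applies to $b$, $c$ and $d$.

For the converse start with a point of $S^\circ\cap S^\eps$, where
$a=b=c=d=1$. Suppose $\eps_i=-$ and $as_i>a$. Then $C$ is interior to its
interval. As $t$ increases, $C(my_i(-t))$ moves forward. It reaches the
final point in finite time, since its limit $m\dot s_i\cdot B^+$ lies
behind $C$ in the interval. By Lemma~\ref{l:path} we are still in
$\Gamma$. This replaces $a$ by $as_i$ and leaves $b,c,d$ unchanged. The
other three elements are lengthened in the same way.
\end{proof}

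\begin{defn}\label{d:cells}
A \emph{label} consists of a sign vector $\eps$, with support $J$, pairs
$u\le w$ and $u'\le w'$ in $W^J$, and elements $a,d\in W_-$ and
$b,c\in W_+$. The corresponding \emph{cell} is the set of points
\eqref{e:normal} of sign $\eps$ with
$$C(x)\in\Ri_{ua,\,ww_Jb},\qquad D(x)\in\Ri_{uc,\,ww_Jd}.$$
\end{defn}

By Lemmas~\ref{l:normal} and~\ref{l:types} the cells are nonempty and
partition $S$. The name will be justified in Theorem~\ref{t:regular}. The
map $m\mapsto(m\cdot B^+,m\dot w_J\cdot B^+)$ makes $\bar L_J$ a torus
bundle over an open subset of $\B^J\x\B^J$. By Lemma~\ref{l:path}, the
elements $m$ occurring in a cell form a union of components of the
preimage of $\Ri^{>0}_{a,w_Jb}\x\Ri^{>0}_{c,w_Jd}$. So the cell is a
semi-algebraic manifold of dimension
$$\ell(w)-\ell(u)+\ell(w')-\ell(u')+\dim\bar L_J
-\ell(a)-\ell(b)-\ell(c)-\ell(d).$$

\subsection{}\label{s:symmetry}
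Since $g'\in U^-\dot u'\cap B^+\dot w'B^+$, the point \eqref{e:normal}
satisfies $xB^+=gmz_J(\dot u')\inv B^+$ and $xB^-=gmz_J(\dot w')\inv B^-$.
It follows that
\begin{equation}\label{e:orbits}
\begin{aligned}
x&\in\Or_J(u,a,u'),&\qquad nx&\in\Or_J(\bar w,b,u'),\\
xn&\in\Or_J(u,c,\bar w'),&\qquad nxn&\in\Or_J(\bar w,d,\bar w').
\end{aligned}
\end{equation}
We denote these four orbits by $\Or_1(\tau),\dots,\Or_4(\tau)$, where
$\tau$ is the cell of $x$. Together with the sign they determine the
label. So the cells are the nonempty intersections of a set $S^\eps$ with
one orbit of each of the groups $B^\pm\x B^\pm$. By Lemma~\ref{l:ball},
the maps $x\mapsto nx$ and $x\mapsto x^\top$ therefore permute the cells.
Each cell is stable under $T_{>0}\x T_{>0}$. Let $\tau_\eps$ be the cell
of sign $\eps$ whose four orbits are open in $X_J$. It contains
$S^\circ\cap S^\eps$.

An \emph{elementary flow} $\xi(t)$ is left or right multiplication by
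$x_i(t)$ or $y_i(t)$. The two symmetries generate a group under which
every elementary flow is conjugate to a left multiplication by some
$y_i(t)$, and also to one by some $x_i(t)$.

\begin{prop}\label{p:sweep}
For each cell $\tau$ and each elementary flow $\xi$, one of the following
holds.
\begin{enumerate}
\item[(a)] $\xi(t)\tau\subseteq\tau$ for all $t\ge0$.
\item[(b)] The map $(t,x)\mapsto\xi(t)x$ is a homeomorphism from
$\R_{>0}\x\tau$ onto a cell $\sigma$.
\end{enumerate}
Every cell is contractible.
\end{prop}

\begin{proof}
We may assume that $\xi(t)x=y_i(t)x$. This leaves $\eps$, $g'$, $ua$ and
$uc$ unchanged. Put $w_C=ww_Jb$ and $w_D=ww_Jd$. If $s_i$ is a left
descent of both, then (a) holds by Section~\ref{s:left}.

Otherwise all the points $\xi(t)x$ with $t>0$ and $x\in\tau$ lie in one
cell $\sigma$. In it $w_C$ is replaced by $\max(w_C,s_iw_C)$, and likewise
$w_D$. For $x'\in\sigma$ put
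$$t=\min\big(\theta(C(x')),\theta(D(x'))\big).$$
This is finite, positive and continuous on $\sigma$. By
Lemmas~\ref{l:normal} and~\ref{l:path}, the point $x=\xi(-t)x'$ lies in
$S^\eps$. At least one of its two flags has dropped. We must show that
$x\in\tau$.

Suppose $s_iw\in W^J$. Then $s_iw>w$, and both $w_C$ and $w_D$ were
raised. The flags $C(x)$ and $D(x)$ lie in the same parabolic subgroup of
type $J$, so their Bruhat cells belong to the same coset of $W_J$. Hence
both have dropped.

If $s_iw\notin W^J$, then $s_iww_J=ww_Js_j$ for some $j\in J$. Now
$s_iw_C>w_C$ means $s_jb<b$, which requires $\eps_j=+$. Similarly
$s_iw_D>w_D$ requires $\eps_j=-$. This applies to $\tau$ and to the cell
of $x$. So only one flag was raised, and only that one has dropped.

In both cases $x\in\tau$, and $x'\mapsto(t,x)$ is the continuous inverse
required in (b).

In case (b), $\tau$ is contractible if $\sigma$ is. If (a) holds for all
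$\xi$, then $\tau$ is stable under $G_{\ge0}\x G_{\ge0}$. So it meets
$S^\circ$ and is some $\tau_\eps$, which is contractible by
Lemma~\ref{l:ball}.
\end{proof}

\section{Closure relations for the cells of $S$}

In this section we prove the following theorem. On the closed orbit
$\B\x\B$ it reduces to \cite[Theorem~4.1]{Rie2}.

\begin{thm}\label{t:closure}
The closure of a cell $\tau$ is the union of the cells $\tau'$ with
$$\eps(\tau')\le\eps(\tau)\quad\text{and}\quad
\Or_j(\tau')\le\Or_j(\tau)\ \text{ for } j=1,\dots,4.$$
\end{thm}

The following observation will be used again in the next section.

\begin{lem}\label{l:tangent}
Let $Z\subseteq\PE$ be a nonempty semi-algebraic set. Suppose that for
each $z\in Z$ and each elementary flow $\xi$, we have $\xi(t)z\in Z$
either for all small $t>0$ or for all small $t<0$. Then $a_sza_s\in Z$ for
some $z\in Z$ and some $s>0$.
\end{lem}

\begin{proof}
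Some nonempty open subset of $Z$ is a smooth submanifold. The vector
fields of the elementary flows are tangent to it, and so are their
brackets. These span the Lie algebra of $G\x G$. Hence the flow
$z\mapsto a_sza_s$ stays in the submanifold for a short time.
\end{proof}

\begin{lem}\label{l:generic}
Let $A_\tau$ be the union of cells in Theorem~\ref{t:closure}, and let
$z\in A_\tau\cap S^\circ$. Then $z\in\overline\tau$, and $z$ is not a bad
point of $\tau$.
\end{lem}

\begin{proof}
The points $z,nz,zn,nzn$ lie in $\Omega$, which is open and stable under
$B^-\x B^+$. So all four orbits $\Or_j(\tau)$ lie in $\Omega$, and
$\tau=\tau_\eps$ for some $\eps\ge\eps(z)$. Near $z$ this cell is the
orthant on which $t(x)$ has sign $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:closure}]
The set $A_\tau$ is closed and contains $\tau$. We show that
$Z=A_\tau\setminus\overline\tau$ is empty, by descending induction on
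$\dim\tau$. By Lemma~\ref{l:generic}, $Z$ does not meet $S^\circ$. So it
is enough to verify the hypothesis of Lemma~\ref{l:tangent}. Let $z\in Z$.
By symmetry we may take $\xi(t)$ to be left multiplication by $y_i(t)$.

Suppose that case (a) of Proposition~\ref{p:sweep} holds. Then $s_i$ is a
left descent of $w_C$ and $w_D$. So the Zariski closures of the
$B^+\x B^\pm$-orbits through $\tau$ are stable under $y_i(t)$. The
$B^-\x B^\pm$-orbits are stable in any case. Hence $\xi(t)z\in A_\tau$ for
$t>0$, and this point lies outside $\overline\tau$ when $t$ is small.

In case (b) we have $\tau\subseteq\overline\sigma$, so
$A_\tau\subseteq A_\sigma$. By induction $A_\sigma=\overline\sigma$. Write
$z=\lim\xi(t_j)p_j$ with $t_j>0$ and $p_j\in\tau$. As
$z\notin\overline\tau$, there is an $r>0$ with $t_j>r$ for all large $j$.
Thus $\xi(-r)z\in\overline\sigma\subseteq S$. By
Proposition~\ref{p:sweep}, the points $\xi(t)z$ with $t>-r$ all lie in one
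cell. This is the cell of $z$, so it is contained in $A_\tau$. Hence
$\xi(t)z\in Z$ for all small $t$.
\end{proof}

\section{Regularity of the cells of $S$}

We now prove the main theorem.

\begin{thm}\label{t:regular}
For each cell $\tau$ there is a homeomorphism from $\overline\tau$ to a
closed ball which takes $\tau$ onto the open ball. The cells make $S$ a
regular CW complex homeomorphic to a closed ball.
\end{thm}

The first step is to rule out bad points. It is stated so that it also
applies in Section~\ref{s:lambda}.

\begin{prop}\label{p:good}
Consider a finite family of semi-algebraic subsets of $\PE$ in which every
member $\tau$ and every elementary flow satisfy alternative {\rm(a)} or
{\rm(b)} of Proposition~\ref{p:sweep}. Suppose that $a_sza_s$ is never a
bad point of $\tau$ when $z\in\overline\tau$ and $s>0$. Then no member has
a bad point.
\end{prop}

\begin{proof}
We use descending induction on $\dim\tau$. Let $z$ be a bad point of
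$\tau$ and $\xi$ an elementary flow. By Lemma~\ref{l:tangent} it suffices
to show that $\xi(t)z$ is bad for all small $t$ of one sign. We may assume
that $\xi$ does not fix $z$. Choose semi-algebraic coordinates $(p,s)$
centred at $z$, defined for $|s|\le\eta$, in which $\xi$ is translation in
$s$. We compute local homotopy types by \eqref{e:box}, choosing
$0<\delta\ll r'\ll r\ll\eta$. For an interval $E$ let $\tau[E]$ be the
part of $\tau$ with $|p|<\delta$ and $s\in E$.

In case (a), pushing upwards in $s$ gives
$$\tau_z\simeq\tau[(-r,r+r')]\simeq\tau[(r-r',r+r')]\simeq\tau_{\xi(r)z}.$$
So $\xi(r)z$ is bad.

Now consider case (b). Let $M$ be the set of $p$ with $|p|<\delta$ and
$(p,\eta)\in\sigma$. By (b) there is a continuous function $\phi$ on $M$
such that, for $s<\eta$, the set $\tau$ is the graph $s=\phi(p)$ and
$\sigma$ is the region $s>\phi(p)$. Put $z'=\xi(-r)z$ and
$$M_1=\{\phi<-r+r'\},\qquad M_2=\{-r-r'<\phi<r\}.$$
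These are open in $M$. Projecting along the flow we find
$$M_1\simeq\sigma_{z'},\qquad M_2\simeq\tau_z,\qquad
M_1\cap M_2\simeq\tau_{z'},\qquad M_1\cup M_2\simeq\sigma_z.$$
By induction $\sigma$ has no bad points. So $M_1\cup M_2$ is contractible,
and $M_1$ is empty or contractible. By assumption $M_2$ is nonempty and
not contractible. Therefore $M_1$ is nonempty, and so is $M_1\cap M_2$,
since the union is connected.

If $M_1\cap M_2$ were contractible, its inclusion in $M_1$ would be a
homotopy equivalence. The inclusion of $M_2$ in $M_1\cup M_2$ would then
be one too, which is impossible. So $z'$ is a bad point of $\tau$.
\end{proof}

The absence of bad points only makes a closed cell a homology ball. To
control fundamental groups we use the torus. By an \emph{eigenfunction} we
mean a positive continuous semi-algebraic function which transforms under
$T_{>0}\x T_{>0}$ by an algebraic character, its weight.

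\begin{lem}\label{l:eigen}
A cell of dimension at least two carries two eigenfunctions with linearly
independent weights.
\end{lem}

\begin{proof}
The parameters of $C(x)$, $D(x)$ and $g'$ from Section~\ref{s:MR} are
eigenfunctions. They determine $g$ and $g'$, and they determine $m$ up to
right multiplication by the torus of $\bar L_J$. Write
$m\in U^-\dot a\,t\,U^+$ in $\bar L_J$, with $t$ in this torus. The
functions $|\alpha_j(t)|$, $j\in J$, are eigenfunctions too. Together all
these determine $x$ up to finitely many choices. So the subtorus
annihilated by their weights fixes the cell pointwise. By
Section~\ref{s:wonderful} it has codimension at least two.
\end{proof}

\begin{prop}\label{p:ball}
Let $\tau$ be a locally closed semi-algebraic subset of the image of $X$
in $\PE$, stable under $T_{>0}\x T_{>0}$. Suppose that $\tau$ is a
contractible manifold without bad points, and that the conclusion of
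Lemma~\ref{l:eigen} holds for $\tau$. Then $\overline\tau$ is a closed
ball with interior $\tau$.
\end{prop}

\begin{proof}
Let $N=\dim\tau>0$ and $\partial=\overline\tau\setminus\tau$. Since there
are no bad points, $U\cap\tau\to U$ is a weak equivalence for small
conical open sets $U\subseteq\overline\tau$. By \cite[Theorem~6]{McC} the
same holds for all open sets $U$. In particular $\overline\tau$ is
contractible.

Let $z\in\partial$ have conical neighbourhood $U$. Let $\Lambda$ be its
link in $\overline\tau$ and $\Lambda'$ its link in $\partial$. Then
$\Lambda\simeq U\setminus\{z\}\simeq U\cap\tau$ is contractible. Apply
Poincar\'e duality to the contractible manifolds $\tau$ and $U\cap\tau$,
and use the exact sequence in Borel--Moore homology. It follows that
$\partial$ has the homology of $S^{N-1}$ and that $\Lambda'$ has the
homology of $S^{N-2}$. So $\overline\tau$ is a polyhedral homology
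manifold with boundary $\partial$.

We claim that for $N\ge4$ both $\partial$ and $\Lambda'$ have the homotopy
type of a suspension. Their fundamental groups are then free with trivial
abelianization, hence trivial.

First consider $\partial$. An eigenfunction of nonzero weight gives
$\tau\cong E\x\R$, where the level set $E$ is contractible. Exhaust $E$ by
compact sets $E_j$ whose complements are collars of infinity. The
complement of $E_j\x[-j,j]$ is a union of two contractible open sets
meeting in $(E\setminus E_j)\x\R$, so it is a suspension up to homotopy.
These complements form a basis of neighbourhoods of infinity in $\tau$.
Another basis is given by the regular neighbourhoods of $\partial$ with
$\partial$ removed, and these are homotopy equivalent to $\partial$. In
both bases all inclusions are homotopy equivalences. This proves the claim
for $\partial$.

Next suppose that $z$ is not fixed by the torus. Then near $z$ the set
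$\partial$ is the product of a semi-algebraic set with an interval, and
the claim for $\Lambda'$ follows.

If $z$ is fixed, it is a coordinate point of extremal weight. A
cocharacter $\gamma$ contracts the corresponding affine chart to $z$. So
$\Lambda\setminus\Lambda'$ is the quotient by $\gamma(\R_{>0})$ of the
part of $\tau$ in this chart. Some monomial in the two eigenfunctions has
nonzero weight and is invariant under $\gamma$. It splits off a factor
$\R$ from $\Lambda\setminus\Lambda'$. The argument given for
$(\overline\tau,\partial)$ now applies to $(\Lambda,\Lambda')$, and the
claim is proved.

Let $N\ge5$. By (1) and (2) of Section~\ref{s:top}, $\partial$ is a
sphere. Consider the double of $\overline\tau$ along $\partial$. It has
the homotopy type of the suspension of $\partial$, and its link at $z$ has
the homotopy type of the suspension of $\Lambda'$. So the double is an
$N$-sphere, again by (1) and (2). As $\tau$ has no bad points, $\partial$
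is flat in it by (3). Hence $\overline\tau$ is a ball.

Let $N\le4$. A polyhedral homology manifold with boundary of dimension at
most three is a manifold. So each $\Lambda$ is a ball with boundary
$\Lambda'$. Then $\overline\tau$ is a compact contractible manifold
bounded by the homotopy sphere $\partial$, and (1) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:regular}]
Embed $X$ by a regular weight $\lambda$. By Lemmas~\ref{l:S}
and~\ref{l:generic} and Proposition~\ref{p:sweep}, the cells satisfy the
hypotheses of Proposition~\ref{p:good}. So they have no bad points. By
Lemma~\ref{l:eigen} and Proposition~\ref{p:ball} their closures are balls.
By Theorem~\ref{t:closure} the boundary of each is a union of cells of
smaller dimension. Finally $S$ is a ball by Lemma~\ref{l:ball}.
\end{proof}

\section{Sign-regular cells in $\PE$}\label{s:lambda}

Let $\lambda$ be any dominant weight and let $\pi:X\to\PE$ be the natural
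map. Then $\pi(S)$ is the closure of the image of $\Gamma$.

\begin{thm}\label{t:lambda}
The images of any two cells of $S$ under $\pi$ are equal or disjoint. They
make $\pi(S)$ a regular CW complex, and
$\overline{\pi(\tau)}=\pi(\overline\tau)$.
\end{thm}

\subsection{}\label{s:essential}
We recall the orbit structure, see \cite{Tim}. Call $J\subseteq I$
\emph{essential} if $\lambda$ is nonzero on each connected component of
$J$. In that case let $K$ be the set of $j\notin J$ which are not adjacent
to $J$ and satisfy $\langle\lambda,\alpha_j^\vee\rangle=0$. Put
$\tilde J=J\cup K$, so that $\bar L_{\tilde J}=\bar L_J\x\bar L_K$.

The orbits in $\pi(X)$ are the distinct sets $\pi(X_J)$ with $J$
essential, and $\pi(z_{J'})=\pi(z_J)$ exactly when
$J\subseteq J'\subseteq\tilde J$. The orbit $\pi(X_J)$ fibres over pairs
of parabolic subgroups of type $\tilde J$, with fibre $\bar L_J$. The
fibre of $\pi$ through $z_J$ is the closure of $\bar L_Kz_{\tilde J}$.
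This is the wonderful compactification $X^K$ of $\bar L_K$. We write
$S^K\subseteq X^K$ for the analogue of $S$.

We also need the local structure of $X$ along this fibre. The open set on
which $\Delta_i\ne0$ for all $i\notin K$ is a product $U_K^-\x Z\x U_K$.
Here $Z$ is a sum of line bundles over $X^K$, indexed by $I\setminus K$
and scaled independently by the centre of $L_K$. So the orbits
$\Or_{J_1}(u,a,u')$ in this open set are those with $u,a,u'\in W_K$. For
two such orbits,
\begin{equation}\label{e:levi}
\Or_{J_1}\le\Or_{J_2}\iff J_1\subseteq J_2\ \text{ and }\
\Or_{J_1\cap K}\le\Or_{J_2\cap K}\text{ in }X^K,
\end{equation}
where the three Weyl group entries are kept on both sides.

\subsection{}
Call a cell of $S$ \emph{reduced} if $J$ is essential and
$w,w'\in W^{\tilde J}$.

\begin{lem}\label{l:reduced}
Every cell has the same image as some reduced cell. The map $\pi$ is
injective on the union of the reduced cells, and maps each of them
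homeomorphically onto its image.
\end{lem}

\begin{proof}
Consider a cell in $X_{J'}$, where $J\subseteq J'\subseteq\tilde J$ and
$J$ is essential. The image of a point \eqref{e:normal} depends only on
$g$, $g'$ and the $\bar L_J$-component of $m$. So we may assume $J'=J$.
Write $w=w_1w_2$ with $w_1\in W^{\tilde J}$ and $w_2\in W_K$, and use a
concatenated word. Then $g=g_1g_2$, where $g_1$ ranges over $G_{u_1,w_1}$
for some $u_1\in uW_K\subseteq W^J$. The factor $g_2$ does not affect the
image. Treating $g'$ in the same way gives a reduced cell.

If $x$ lies in a reduced cell, then $\pi(x)$ determines $J$ and
$g\cdot P_{\tilde J}$. The flag $g\cdot B^+$ is the one in this subgroup
which is closest to $B^+$. So $\pi(x)$ determines $g$, likewise $g'$, and
then $m$. All these depend continuously on $\pi(x)$ within a cell.
\end{proof}

\begin{lem}\label{l:fibre}
Let $y\in\pi(S^\circ)$ and let $\tau$ be a cell of $S$. Then
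$\pi\inv(y)\cap\overline\tau$ is empty or a closed ball.
\end{lem}

\begin{proof}
By the proof of Lemma~\ref{l:reduced} we have $y=\pi(gmz_Jg'^\top)$, where
$J$ is essential, $g,g'\in G_{1,w_0w_{\tilde J}}$, and $m\in\Gamma_J$ has
$a=b=c=d=1$. The fibre is parametrized by $\iota(p)=g\,m\,p\,g'^\top$ for
$p\in X^K$.

Apply Lemma~\ref{l:thick} to $\tilde J$. It shows that the two parabolic
subgroups attached to $\iota(p)$ are thick if and only if those attached
to $p$ are thick in $\bar L_K$. If they are, write
$p=g_1m_1z_{J'}g_1'^\top$ with $g_1,g_1'$ as in that lemma. Then
$$\iota(p)=(gg_1)\,(m,m_1)\,z_{J'}\,(g'g_1')^\top.$$
By Lemma~\ref{l:normal}, $\iota(p)\in S$ if and only if $p\in S^K$. In
that case the eight elements $u,\bar w,u',\bar w',a,b,c,d$ for $\iota(p)$
equal those for $p$, the latter computed in $W_K$. The sign of $\iota(p)$
is $\eps(m)$ on $J$, it is $\eps(p)$ on $K$, and it is zero elsewhere.

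Suppose that $\overline\tau$ meets the fibre, and let $J_2$ be the support
of its sign. Then $\eps(\tau)$ agrees with $\eps(m)$ on $J$. By
Section~\ref{s:essential}, the eight elements for $\tau$ lie in $W_K$. Now
use Theorem~\ref{t:closure} and \eqref{e:levi}. A point $p\in S^K$ has
$\iota(p)\in\overline\tau$ if and only if it satisfies the inequalities of
Theorem~\ref{t:closure} in $X^K$, relative to $\eps(\tau)|_K$ and these
eight elements.

These data form a label for $S^K$. The only conditions to check are
$u\le w_K\bar ww_{J_2\cap K}$ and its primed analogue. They hold because
the parabolic subgroups of type $J_2\cap K$ attached to such a point $p$
lie in the corresponding pairs of opposite Schubert varieties. So the
fibre is a closed cell of $S^K$, and it is a ball by
Theorem~\ref{t:regular}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lambda}]
By Lemma~\ref{l:reduced} the images partition $\pi(S)$. Each is a
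contractible manifold satisfying the conclusion of Lemma~\ref{l:eigen}.
Its closure $\pi(\overline\tau)$ is a union of images, and the frontier
has smaller dimension. In particular each image is locally closed.

Left multiplication by $x_i(t)$ does not change $J$, $w$ or $w'$. So for
this flow the alternatives of Proposition~\ref{p:sweep} hold within the
family of reduced cells, and hence for their images. The two symmetries of
Section~\ref{s:symmetry} descend to $\PE$ and permute the images. So the
alternatives hold there for all elementary flows.

Let $\tau$ be reduced and let $y\in\pi(S^\circ)\cap\pi(\overline\tau)$.
For a small ball $V$ around $y$,
$$V\cap\pi(\tau)\cong\pi\inv(V)\cap\tau
\simeq\pi\inv(V)\cap\overline\tau\simeq\pi\inv(y)\cap\overline\tau.$$
The middle equivalence holds because $\overline\tau$ is a manifold with
boundary, and the last because $\pi$ is proper and semi-algebraic. By
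Lemma~\ref{l:fibre}, $y$ is not a bad point of $\pi(\tau)$. The theorem
now follows from Propositions~\ref{p:good} and~\ref{p:ball}.
\end{proof}

For $J=\emptyset$ the images are the products of two of Rietsch's cells in
$(G/P_K)_{\ge0}$. So Theorem~\ref{t:lambda} includes Williams' conjecture.
For the standard representation it gives the following.

\begin{cor}\label{c:matrices}
The nonzero sign-regular $N\x N$ matrices, up to scalars, form a regular
CW complex. Those of any fixed signature form the closure of one cell. For
$M\le N$ the sign-regular $M\x N$ matrices form a subcomplex.
\end{cor}

\begin{proof}
Let $G=PGL_N$. An invertible sign-regular matrix lies in $\Gamma$, by
Lemma~\ref{l:S} and the Cauchy--Binet formula. Conversely let
$x\in S^\circ\cap G$. The pairing defined by $\wedge^jx$ vanishes nowhere
on the connected set of pairs of nonnegative Pl\"ucker vectors of
nonnegative flags. So all $j\x j$ minors of $x$ have the same strict sign
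$\delta_j$. We have $\eps_j(x)=\delta_{j-1}\delta_{j+1}$ with
$\delta_0=+$, and we may scale $x$ so that $\delta_1=+$.

Every sign-regular matrix is a limit of strictly sign-regular matrices of
the same signature \cite[Chapter~V]{GK}. Hence the matrices of signature
$\delta$ form $\pi(\overline{\tau_\eps})$, and $\pi(S)$ is the set of all
sign-regular matrices. Finally, the vanishing of the last $N-M$ rows is a
closed condition which is invariant under $B^+\x B^+$. So it defines a
subcomplex.
\end{proof}

\end{document}
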